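\documentclass[11pt,letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{amsopn,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\title[recognizing subgraphs of the curve graph]{recognizing finite subgraphs of \\ the curve graph is NP-complete}
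\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph has property $\cP_{g,p}$ if it occurs as an induced subgraph in the curve graph of the genus $g$ surface with $p$ punctures.
Bering, Conant, and Gaster asked which finite graphs have this property for a fixed surface, and Aougab, Biringer, and Gaster showed that it is decidable.
We prove that it is NP-complete for every surface whose curve graph has an edge, beginning with the five-punctured sphere.
Thus no list of efficiently certifiable obstructions characterizes $\cP_{g,p}$, unless $\NP=\mathrm{coNP}$.
Membership in NP holds even when the surface is part of the input. It comes from a geometric bound: an $n$-vertex graph with $\cP_{g,p}$ is realized by curves whose intersection numbers are at most exponential in a polynomial in $n$, $g$, and $p$. Exponential growth cannot be avoided.
We also show that it is NP-hard to decide whether a right-angled Artin group embeds in the mapping class group of any one of these surfaces, and that $\cP_{0,5}$ and $\cP_{1,2}$ are not monotone.
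\end{abstract}

\maketitle

\section{Statement of results}
\label{intro}

Let $S=S_{g,p}$ be the orientable surface with genus $g$ and $p$ punctures, and let $\xi=3g-3+p$ be its complexity.
The \emph{curve graph} $\cC(S)$ has a vertex for each isotopy class of essential nonperipheral simple closed curve, and two vertices are adjacent if they have disjoint representatives.
Following Bering, Conant, and Gaster \cite{bcg}, we say that a graph has $\cP_{g,p}$ if it is isomorphic to an induced subgraph of $\cC(S)$.
Their paper is organized around the following problem.

\begin{question}[{\cite[Question 1]{bcg}}]
\label{motivation}
For fixed $g$ and $p$, which finite graphs have $\cP_{g,p}$, and what obstructs the others?
\end{question}

If $\xi\le 1$ then $\cC(S)$ has no edges, so we take $\xi\ge 2$ throughout. Our conventions are collected in \S\ref{notation}.

A graph with $\cP_{g,p}$ must pass three numerical tests. Its clique number is at most $\xi$. Its chromatic number is at most that of $\cC(S)$, which is finite \cite{bbf,ggv}. Its \emph{nested complexity length} is at most $2\xi$ \cite[Theorem 2]{bcg}.
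These tests are not sufficient \cite[Corollary 16]{bcg}.
In the other direction, Aougab, Biringer, and Gaster \cite{abg} gave an algorithm that decides $\cP_{g,p}$. It is an exhaustive search, justified by a computable but inexplicit bound on intersection numbers.
They record a simple description of the finite induced subgraphs of the Farey graph, and point out that no such description is known for curve graphs in general.

Our main result determines the complexity of Question \ref{motivation} on every surface.

\begin{thm}
\label{main}
For each fixed $(g,p)$ with $\xi\ge2$, deciding whether a finite graph has $\cP_{g,p}$ is $\NP$-complete.
The problem remains in $\NP$ if $g$ and $p$, written in unary, are part of the input.
Both statements also hold for subgraphs of $\cC(S)$ that are not required to be induced.
\end{thm}

The hardness comes from a single construction that serves for all surfaces.
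We write $G*K_m$ for the join of a graph $G$ with a complete graph on $m\ge0$ vertices, $A(G)$ for the right-angled Artin group (RAAG) of $G$, and $\Mod(S)$ for the mapping class group.

\begin{thm}
\label{reduction}
From a finite graph $H$ with at least one edge one can build, in polynomial time, a graph $G_H$ with $1+5|V(H)|+12|E(H)|$ vertices, so that for every $S$ with $\xi\ge 2$ the following are equivalent:
\begin{enumerate}
\item $H$ is $3$-colorable;
\item $G_H*K_{\xi-2}$ has $\cP_{g,p}$;
\item $G_H*K_{\xi-2}$ is isomorphic to a subgraph of $\cC(S)$;
\item $A(G_H*K_{\xi-2})$ embeds in $\Mod(S)$.
\end{enumerate}
\end{thm}

On the five-punctured sphere, the curves disjoint from a given curve are the vertices of a Farey graph, whose chromatic number is three.
Any realization of $G_H$ determines a homomorphism from $H$ to this Farey graph.
The images of the vertices of $H$ need not be among the curves of the realization, so the abstract graph $G_H$ does not reveal the coloring.

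Theorem \ref{reduction} limits what any further obstruction can achieve.

\begin{cor}
\label{obstructions}
Deciding $\cP_{g,p}$ is $\NP$-hard even among graphs that pass the three tests above.
Hence, unless $\NP=\mathrm{coNP}$, these tests cannot be completed to a characterization of $\cP_{g,p}$ by adding obstructions whose presence has a certificate verifiable in polynomial time.
\end{cor}

\begin{proof}
It is visible from Definition \ref{GH} that $G_H$ is $3$-colorable and has girth six.
So $G_H*K_{\xi-2}$ has clique number $\xi$ and chromatic number at most $\xi+1$.
The chromatic number of $\cC(S)$ is at least $\xi+1$, since $\cC(S)$ contains the join of a five-cycle with $K_{\xi-2}$ (see \S\ref{slopes} and \S\ref{reduction proof}).
Distinct closed neighborhoods in $G_H$ share at most two vertices, so its nested complexity length is at most $4$. Joining with a nonempty clique raises this by at most one, so the length never exceeds $2\xi$.
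Finally, $3$-colorability is NP-complete \cite{gjs}.
\end{proof}

Koberda showed that $A(G)$ embeds in $\Mod(S)$ whenever $G$ has $\cP_{g,p}$ \cite{koberda}, and Kim and Koberda proved the converse for $\xi\le2$ \cite{kk2}. It was deduced in \cite{abg} that the embedding problem is decidable for $\xi\le 2$. Theorems \ref{main} and \ref{reduction} give the following.

\begin{cor}
\label{raag}
For each fixed $S$ with $\xi\ge2$, it is $\NP$-hard to decide from $G$ whether $A(G)$ embeds in $\Mod(S)$. For $S_{0,5}$ and $S_{1,2}$ this problem is $\NP$-complete.
\end{cor}

Membership in NP rests on an explicit bound for the size of a realization, which is uniform over all surfaces.

\begin{thm}
\label{small}
There is an absolute constant $C$ such that every $n$-vertex graph with $\cP_{g,p}$ is induced by a set of curves on $S$ whose pairwise intersection numbers are at most
\[
(n\xi)^{Cn^4\xi^2}.
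\]
\end{thm}

We have not tried to optimize the exponent, but an exponential bound is necessary already on the simplest surface.

\begin{prop}
\label{fibonacci}
For each $m\ge2$ there is a graph with $5m$ vertices and with $\cP_{0,5}$, every realization of which contains two curves that meet $2F_m$ times, where $F_m$ is the $m$th Fibonacci number.
\end{prop}

The same tools settle a question left open in \cite[Remark 9]{bcg}. A graph property is \emph{monotone} if it passes to all subgraphs. It is shown in \cite[Corollary 8]{bcg} that $\cP_{g,p}$ is not monotone when $\xi\ge3$.

\begin{prop}
\label{monotone}
The properties $\cP_{0,5}$ and $\cP_{1,2}$ are not monotone.
\end{prop}

\begin{remark}
Theorem \ref{main} has a well-known counterpart for \emph{string graphs}, the intersection graphs of arcs in the plane. Their recognition is NP-hard \cite{kratochvil} and lies in NP \cite{sss}, and exponentially many crossings may be needed \cite{km}.
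In that setting every crossing counts, as though the plane could be punctured at will. Here the surface is fixed and crossings must survive isotopy, and our proofs do not use those results.
\end{remark}

\begin{remark}
Several ideas are borrowed. Moving part of a realization by a mapping class supported in a subsurface is the strategy of \cite{abg}. There the subsurface is found through subsurface projections and an induction on $\xi$. We find it by two pigeonhole arguments along a single curve, and this is what makes the bound uniform.
The corridors of \S\ref{shortening} are a version of the streets of Erickson and Nayyeri \cite{en}.
Separating copies of a subgraph by powers of a Dehn twist, and joining with a clique to raise the complexity, are devices of Kim and Koberda \cite{kk1,kk2}.
\end{remark}

\begin{question}
For a fixed surface, can the bound in Theorem \ref{small} be lowered to $2^{O(n)}$? Does $\cP_{g,p}$ remain NP-hard for graphs of bounded degree?
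\end{question}

\section{Notation and conventions}
\label{notation}

General background on surfaces can be found in \cite{fm}.
A \emph{curve} is a vertex of $\cC(S)$. A \emph{simple loop} is any embedded circle, which may be inessential or peripheral.
We write $i(\alpha,\beta)$ for the geometric intersection number in $S$, and say that two curves \emph{cross} if it is positive. A \emph{realization} of a graph is an isomorphism onto an induced subgraph of $\cC(S)$.
The Dehn twist $T_c$ about $c$ satisfies \cite[Proposition 3.4]{fm}
\begin{equation}
\label{twist}
\bigl|\, i(\alpha,T_c^k\beta)-|k|\,i(\alpha,c)\,i(\beta,c)\,\bigr|\le i(\alpha,\beta).
\end{equation}

The nested complexity length of a graph, used only in Corollary \ref{obstructions}, is the greatest length of a sequence of vertices $b_1,\ldots,b_m$ such that, for each $k<m$, some closed neighborhood contains $b_1,\ldots,b_k$ and omits $b_{k+1}$.

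Subsurfaces are \emph{not} assumed to be incompressible. If $N\subset S$ is compact and connected, with nonempty boundary, then $\Mod(N)$ is the group of isotopy classes of homeomorphisms fixing $\partial N$ pointwise. Such a homeomorphism extends by the identity to a homeomorphism of $S$ \emph{supported in} $N$.
The \emph{rank} of $N$ is that of the free group $\pi_1N$. A \emph{cut system} is a family of disjoint proper arcs that cuts $N$ into one disk; the number of its arcs is the rank. Homotopies of paths fix endpoints, and all implied constants are absolute.

We use the isomorphism $\cC(S_{1,2})\cong\cC(S_{0,5})$ of Luo \cite{luo}, and the following three results.

\begin{namedtheorem}[Kim--Koberda]
\emph{\cite{kk2}} Suppose that $A(G)$ embeds in $\Mod(S)$. Then it has an embedding that sends each vertex of $G$ to a multitwist. If $\xi\le2$, then $G$ is isomorphic to an induced subgraph of $\cC(S)$.
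\end{namedtheorem}

\begin{namedtheorem}[Matou\v sek--Sedgwick--Tancer--Wagner]
\emph{\cite[Theorem 1.2]{mstw}} Let $X$ and $X'$ each be a system of at most $m$ disjoint simple loops and proper arcs in a compact orientable surface $N$. There is a homeomorphism $\phi$ fixing $\partial N$ pointwise such that $\phi(X)$ meets $X'$ in $O(m^4)$ points.
\end{namedtheorem}

We call this the untangling theorem.

\begin{namedtheorem}[Lackenby]
\emph{\cite[Theorems 1.1 and 1.2]{lackenby}} Given two normal $1$-manifolds in a triangulated compact orientable surface, one can compute their geometric intersection number and, if they are essential, decide whether they are isotopic. The running time is polynomial in the number of triangles and the logarithms of the weights.
\end{namedtheorem}

\section{Slopes on the five-punctured sphere}
\label{slopes}

In this section $S=S_{0,5}$. Fix a curve $v$, and let $Y$ be the thrice-punctured disk that it bounds.
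The neighbors of $v$ are the curves in $Y$. They correspond to the primitive vectors of $\Z^2$ up to sign, with $i(d,e)=2|\det(d,e)|$, and the mapping classes of $Y$ act on them through $\mathrm{PSL}_2(\Z)$.

Write $d\approx e$ if $i(d,e)=2$. This relation makes the neighbors of $v$ into the \emph{Farey graph} $\cF$, whose edges are not edges of $\cC(S)$.
The graph $\cF$ contains a triangle, and it is $3$-colored by reduction modulo $2$. Each vertex has infinitely many neighbors, and two distinct vertices have at most two neighbors in common.

An essential arc in $Y$ with both ends on $v$ separates one puncture from the other two. It is therefore disjoint from exactly one vertex of $\cF$, which we call its \emph{slope}.
If a curve $c$ crosses $v$, put it in minimal position and let $\sigma(c)$ be the nonempty set of slopes of the arcs of $c\cap Y$.

\begin{lemma}
\label{slope lemma}
Suppose that $c$ and $c'$ cross $v$.
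\begin{enumerate}
\item A vertex $d$ of $\cF$ is adjacent to $c$ in $\cC(S)$ if and only if $\sigma(c)=\{d\}$.
\item If $c$ and $c'$ are adjacent, $d\in\sigma(c)$, and $d'\in\sigma(c')$, then $d=d'$ or $d\approx d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc of slope $d$ is isotopic into the pair of pants between $d$ and $v$, which contains only one essential arc from $v$ to itself up to isotopy. So disjoint arcs of slope $d$ are parallel and can be moved off $d$ together, while an arc of another slope cannot be moved off $d$. This gives (1).

Two disjoint essential arcs that are not parallel cut off disjoint once-punctured disks from $Y$. Their slopes are the boundaries of the complements of these disks, and these curves meet twice. This gives (2).
\end{proof}

The graph $\cC(S)$ has no triangles, since $\xi=2$. By (1), and because $v$ was arbitrary, it has no four-cycles either.

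The next lemma lets a graph specify a vertex of $\cF$ without containing it.

\begin{lemma}
\label{five paths}
Let $d_1,\ldots,d_5$ be distinct vertices of $\cF$. Suppose that $f$ is a curve which, for each $j$, has a common neighbor $a_j\ne v$ with $d_j$ in $\cC(S)$.
Then $f$ crosses $v$, and $\sigma(f)=\{e\}$ for a vertex $e$ that depends only on $d_1,\ldots,d_5$.
\end{lemma}

\begin{proof}
As there are no triangles, $a_j$ crosses $v$, and so $\sigma(a_j)=\{d_j\}$. In particular $f\ne v$. If $f$ were adjacent to $v$, Lemma \ref{slope lemma}(1) would give $f=d_j$ for every $j$. So $f$ crosses $v$.

By Lemma \ref{slope lemma}(2), every $e\in\sigma(f)$ is equal or adjacent in $\cF$ to each $d_j$.
At most one vertex of $\cF$ has this property. Indeed, if $e$ and $e'$ both had it, then all five $d_j$ would lie among $e$, $e'$, and their at most two common neighbors.
\end{proof}

Two more lemmas supply the curves that we need to build realizations.

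\begin{lemma}
\label{pentagon}
If $e\approx e'$, there are adjacent curves $f$ and $f'$ with $\sigma(f)=\{e\}$ and $\sigma(f')=\{e'\}$.
Moreover, for each $d\approx e$ the curve $f$ has a neighbor $a$ with $\sigma(a)=\{d\}$, and the same holds for $e'$ and $f'$.
\end{lemma}

\begin{proof}
Place the punctures in order on a circle, and let $c_{jk}$ be the round curve enclosing the consecutive punctures $j$ and $k$. Then $c_{45},c_{12},c_{34},c_{51},c_{23}$ is a five-cycle in $\cC(S)$.
Since $\mathrm{PSL}_2(\Z)$ is transitive on oriented edges of $\cF$, we may assume that $(v,e,e')=(c_{45},c_{12},c_{23})$. Take $f=c_{34}$ and $f'=c_{51}$.

The half-twist about $e$ fixes $v$ and $f$, and its powers act transitively on the neighbors of $e$ in $\cF$. Let $a$ be the image of $f'$ under the power that takes $e'$ to $d$. The claim for $e'$ and $f'$ is symmetric.
\end{proof}

\begin{lemma}
\label{apart}
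Let $X_1,\ldots,X_m$ be finite sets of curves crossing $v$. For large $M$, every curve of $T_v^{jM}X_j$ crosses every curve of $T_v^{kM}X_k$ whenever $j\ne k$. Moreover, $T_v$ fixes each vertex of $\cF$ and preserves $\sigma$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{twist}. The second holds because $T_v$ is supported in a collar of $v$.
\end{proof}

\section{Proof of Theorem \ref{reduction}}
\label{reduction proof}

\begin{definition}
\label{GH}
Let $H$ be a finite graph with at least one edge. The graph $G_H$ consists of the following, where $j$ runs from $1$ to $5$:
\begin{enumerate}
\item a vertex $v$;
\item for each vertex $x$ of $H$, five vertices $d_{x,j}$, each adjacent to $v$;
\item for each ordered pair $(x,y)$ of adjacent vertices of $H$, a vertex $f_{xy}$ and five vertices $a_{xy,j}$, where $a_{xy,j}$ is adjacent to $d_{x,j}$ and to $f_{xy}$;
\item for each edge $\{x,y\}$ of $H$, an edge joining $f_{xy}$ to $f_{yx}$.
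\end{enumerate}
\end{definition}

Each edge of $H$ gives a seven-cycle $v,d_{x,1},a_{xy,1},f_{xy},f_{yx},a_{yx,1},d_{y,1}$, so $G_H$ is not bipartite.

\begin{prop}
\label{sphere}
If $H$ is $3$-colorable, then $G_H$ has $\cP_{0,5}$. If $G_H$ is isomorphic to a subgraph of $\cC(S_{0,5})$, then $H$ is $3$-colorable.
\end{prop}

\begin{proof}
Suppose first that $G_H$ is a subgraph of $\cC(S_{0,5})$, and take slopes with respect to its vertex $v$. We may ignore isolated vertices of $H$.
By Lemma \ref{five paths}, for each $x$ there is a vertex $e_x$ of $\cF$ such that $\sigma(f_{xy})=\{e_x\}$ for all neighbors $y$ of $x$.
If $\{x,y\}$ is an edge, then Lemma \ref{slope lemma}(2) gives $e_x=e_y$ or $e_x\approx e_y$. In the first case $e_x,f_{xy},f_{yx}$ would be a triangle in $\cC(S_{0,5})$.
So $x\mapsto e_x$ is a homomorphism from $H$ to the $3$-colorable graph $\cF$.

Conversely, fix a curve $v$ and a triangle $\Delta$ in $\cF$, and regard a $3$-coloring of $H$ as a homomorphism $x\mapsto e_x$ to $\Delta$.
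Choose the curves $d_{x,j}\approx e_x$ so that all of them are distinct and none lies in $\Delta$. They are pairwise nonadjacent in $\cC(S_{0,5})$.

For each edge $\{x,y\}$, Lemma \ref{pentagon} provides twelve curves $f_{xy}$, $f_{yx}$, $a_{xy,j}$, $a_{yx,j}$ that cross $v$ and have the required adjacencies. Each has a single slope, namely $e_x$, $e_y$, $d_{x,j}$, $d_{y,j}$ respectively.
The twelve slopes are distinct, so the curves are distinct. By Lemma \ref{slope lemma}(1) they have no unwanted neighbors among the curves $d_{z,k}$.
The required edges among the twelve form a tree of diameter three. Any further edge among them would create a triangle or a four-cycle, so there is none.

Finally, apply Lemma \ref{apart} to these sets of twelve curves. This preserves everything arranged so far, and makes curves belonging to different edges of $H$ cross. The result is a realization of $G_H$.
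\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
If $\mu$ is a multicurve in $S$, the complexities of the components of $S\setminus\mu$ add up to $\xi-|\mu|$. The curves adjacent to all of $\mu$ induce the join of the curve graphs of these components.

\emph{(1) implies (2).} Start with a pants decomposition, and delete two curves that bound a common pair of pants. What remains is a multicurve with $\xi-2$ components, whose complement has a component $W$ of complexity two. By Luo's isomorphism $\cC(W)\cong\cC(S_{0,5})$, so Proposition \ref{sphere} applies.

That (2) implies (3) is trivial, and that (2) implies (4) is Koberda's theorem \cite{koberda}.

\emph{(3) implies (1).} The clique $K_{\xi-2}$ gives a multicurve $\mu$, and $G_H$ lies among the curves adjacent to all of $\mu$.
If $S\setminus\mu$ had two components of complexity one, these curves would induce a bipartite graph, which cannot contain $G_H$. So they induce a copy of $\cC(S_{0,5})$, and Proposition \ref{sphere} applies.

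\emph{(4) implies (1).} By the Kim--Koberda theorem, we may assume that the generators of $A(G_H)\times\Z^{\xi-2}$ are sent to multitwists.
The twisting curves of commuting multitwists do not cross. So the twisting curves of the factor $\Z^{\xi-2}$ form a multicurve $\mu$ with $|\mu|\ge\xi-2$, and no twisting curve of a generator of $A(G_H)$ crosses $\mu$.
Cutting along $\mu$ gives a homomorphism
\[
A(G_H)\longrightarrow\prod_W\Mod(W)
\]
with abelian kernel, where $W$ runs over the components of $S\setminus\mu$, viewed as punctured surfaces. Each $W$ has complexity at most two.

The graph $G_H$ is not a join, since it is triangle-free and not bipartite. So the torsion-free group $A(G_H)$ is acylindrically hyperbolic. It follows that its nontrivial normal subgroups are nonabelian, and that any two of them intersect nontrivially \cite[\S\S7--8]{osin}.
Hence the displayed homomorphism is injective, and so is one of its coordinates $A(G_H)\to\Mod(W)$.
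By the Kim--Koberda theorem, $G_H$ is a subgraph of $\cC(W)$. Since $G_H$ has an edge, $W$ has complexity two, and we conclude by Proposition \ref{sphere}.
\end{proof}

Two variations on the construction prove the propositions of \S\ref{intro}.

\begin{proof}[Proof of Proposition \ref{fibonacci}]
Take a vertex $v$ with neighbors $d_0,\ldots,d_m$. Whenever $k-j\in\{1,2\}$, join $d_j$ to $d_k$ by a path with two new interior vertices. This graph has $5m$ vertices.
To realize it, set $d_0=(1,0)$, $d_1=(0,1)$, and $d_{j+2}=d_{j+1}+d_j$, and apply Lemmas \ref{pentagon} and \ref{apart}.

In any realization, Lemma \ref{slope lemma} shows that $d_j,d_{j+1},d_{j+2}$ is a triangle of $\cF$ for each $j$. After a change of basis, the first triangle is $(1,0),(0,1),(1,1)$.
The common neighbors of $d_{j+1}$ and $d_{j+2}$ are $d_{j+2}\pm d_{j+1}$, and $d_{j+3}\ne d_j$. By induction the same recursion holds, so $i(d_0,d_m)=2F_m$.
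\end{proof}

\begin{proof}[Proof of Proposition \ref{monotone}]
By Luo's isomorphism it is enough to treat $\cP_{0,5}$.
Take a vertex $v$ with neighbors $e,d_1,\ldots,d_5$, and two more vertices $f_1,f_2$ adjacent to $e$. Join each $f_k$ to each $d_j$ by a path with one new interior vertex.
This graph has $\cP_{0,5}$: choose $d_j\approx e$ and apply Lemmas \ref{pentagon} and \ref{apart}.

Now delete the edge between $e$ and $f_2$. In a realization of the resulting graph, Lemmas \ref{slope lemma} and \ref{five paths} would give $\sigma(f_2)=\sigma(f_1)=\{e\}$. But then $e$ would be adjacent to $f_2$.
\end{proof}

\section{Untangling in a subsurface}
\label{untangling}

We return to an arbitrary surface $S$ and begin the proof of Theorem \ref{small}. We will simplify a realization by applying a homeomorphism to some of its curves. The danger is that curves which crossed before may become disjoint. The first lemma repairs all such accidents with few twists.

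\begin{lemma}
\label{generic}
Let $\cG$ be a set of simple loops in $S$, and let $\Theta\le\Mod(S)$ be generated by their Dehn twists.
Suppose given at most $q$ pairs of curves $(\alpha_j,\beta_j)$ such that each $\alpha_j$ crosses some $\Theta$-translate of $\beta_j$.
Then there is a product $\theta$ of at most $2\xi q$ factors $T_c^k$, with $c\in\cG$ and $0\le k\le q$, such that $\alpha_j$ crosses $\theta\beta_j$ for every $j$.
\end{lemma}

\begin{proof}
We use a consequence of \eqref{twist}. The function $k\mapsto i(\alpha,T_c^k\beta)$ has at most one zero if $c$ crosses both $\alpha$ and $\beta$, and it is constant otherwise.

Suppose that $\theta$ works for the first $j-1$ pairs. Put $\alpha=\alpha_j$ and $\beta=\theta\beta_j$, and assume that $i(\alpha,\beta)=0$.
We claim that there is a chain $\beta,c_1,\ldots,c_m,\alpha$, with $c_l\in\cG$, in which consecutive terms cross.
If not, let $\cG'$ be the set of loops of $\cG$ that can be reached from $\beta$ by a chain of crossing loops in $\cG$. Twists about loops of $\cG'$ fix $\alpha$. Twists about the other loops of $\cG$ fix $\beta$ and commute with the former twists.
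Then no $\Theta$-translate of $\beta$ crosses $\alpha$, contrary to hypothesis.

In a shortest chain, $c_1,c_3,c_5,\ldots$ are distinct disjoint curves, so $m\le2\xi$. Set $c_{m+1}=\alpha$.
For $l=1,\ldots,m$ in turn, we replace $\theta$ by $T_{c_l}^k\theta$ so that $\theta\beta_j$ comes to cross $c_{l+1}$.
Before this step $c_l$ crosses both $\theta\beta_j$ and $c_{l+1}$, so at most one exponent $k$ fails. Each of the $j-1$ earlier pairs is spoiled by at most one exponent. Hence some $k\in\{0,\ldots,q\}$ succeeds and spoils nothing.
After $m$ steps, $\theta$ works for the first $j$ pairs.
\end{proof}

Combining this with the untangling theorem, we can make a system of arcs short while keeping prescribed crossings. The number of arcs does not enter the bound.

\begin{lemma}
\label{reset}
There is an absolute integer constant $C_1$ with the following property. Let $R\ge2$ and $q\ge1$, and suppose given:
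\begin{enumerate}
\item a compact connected subsurface $N\subset S$ with nonempty boundary and rank at most $R$, and a system $t$ of $\lambda\ge1$ disjoint proper arcs that cuts $N$ into disks;
\item a set $X\subset N$ that is either a simple loop, or a disjoint union of proper arcs with endpoints off $t$;
\item at most $q$ pairs $(\alpha_j,\beta_j)$ of crossing curves in $S$.
\end{enumerate}
Then there is a homeomorphism $\phi$ supported in $N$ such that $\alpha_j$ crosses $\phi\beta_j$ for all $j$, and each component of $\phi(X)$ is homotopic in $N$ to a path or loop that meets $t$ at most $(qR)^{C_1q\xi}\lambda$ times.
\end{lemma}

\begin{proof}
If $N$ is a disk, take $\phi$ to be the identity. Otherwise choose a cut system $\tau\subset t$.
For a path or loop $x$ in $N$, let $\|x\|$ be one more than the least number of times that a representative of its homotopy class meets $\tau$.
A path in the disk $N\setminus\tau$ can be homotoped to meet each remaining arc of $t$ at most once. So $x$ is homotopic to a path or loop meeting $t$ at most $\lambda\|x\|$ times, and it suffices to bound $\|\phi(x)\|$ for the components $x$ of $X$.

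The essential arcs of $X$ fall into at most $3R$ parallel classes. Apply the untangling theorem to $\tau$ and one representative from each class, or to $\tau$ and $X$ if $X$ is a loop. Call the resulting homeomorphism $\phi_0$.
Every arc of $X$ is homotopic either to a subarc of $\partial N$, or to a representative extended at each end by a subarc of $\partial N$. Since $\partial N$ meets $\tau$ at most $2R$ times, we have $\|\phi_0(x)\|=O(R^4)$ for every component $x$.

Next we choose short generators. The group $\Mod(N)$ is generated by the twists about a standard family of simple loops. In positive genus we take the family of Gervais \cite{gervais}. In genus zero we take the loops around single holes together with the loops around pairs of holes that give Artin's generators of the pure braid group.
In the standard pictures, each of these loops meets a fixed cut system $\tau'$ in $O(R)$ points.
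After moving the whole picture by the untangling theorem, we may assume that $\tau'$ meets $\tau$ in $O(R^4)$ points. Comparing chords in the disk $N\setminus\tau'$, we obtain a family $\cG$ of simple loops whose twists generate $\Mod(N)$, with $\|c\|=O(R^5)$ for all $c\in\cG$.

The pairs $(\alpha_j,\phi_0\beta_j)$ satisfy the hypothesis of Lemma \ref{generic}, because $\phi_0^{-1}$ is a product of twists about $\cG$ and their inverses. Let $\theta$ be the product given by that lemma, and put $\phi=\theta\phi_0$.

Comparing chords in $N\setminus\tau$, any path or loop $x$ can be made to meet $c$ at most $\|x\|\,\|c\|$ times. The map $T_c^k$ inserts $k$ copies of $c$ at each such point, so
\[
\|T_c^k(x)\|\le(1+k\|c\|^2)\,\|x\|.
\]
Therefore $\|\phi(x)\|\le\bigl(1+O(qR^{10})\bigr)^{2\xi q}\,O(R^4)$ for each component $x$ of $X$, which is a bound of the required form.
\end{proof}

\section{Shortening a long curve}
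\label{shortening}

Let $F\subset S$ be the compact surface obtained by removing an open disk about each puncture, or a single open disk if $S$ is closed. Its rank $r$ is at most $2\xi$.
Give $F$ a hyperbolic metric with geodesic boundary. Fix a cut system $\cA$ of geodesic arcs, and let $P$ be the polygon obtained by cutting along $\cA$. The $2r$ sides of $P$ that come from $\cA$ are its \emph{inner sides}.

The lifts of the arcs of $\cA$ to the universal cover $\widetilde F$ are called \emph{walls}. They are dual to a tree on which $\pi_1F$ acts freely, and a lift of a closed geodesic meets each wall at most once.
The \emph{length} $|\gamma|$ of a closed geodesic is the number of times it meets $\cA$. This is its translation length in the tree, so no homotopic loop meets $\cA$ fewer times.

\begin{definition}
A \emph{drawing} of a graph $G$ assigns to each vertex $u$ a simple closed geodesic $\gamma_u$ in $F$, so that adjacent vertices receive disjoint geodesics, and the classes of the $\gamma_u$ in $S$ form a realization of $G$.
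\end{definition}

Every graph with $\cP_{g,p}$ has a drawing: take geodesic representatives of a realization in $S$, push them off the removed disks, and straighten them in $F$.

Fix a graph $G$ with $n$ vertices. With $C_1$ as in Lemma \ref{reset}, put
\[
K=5r\,(4rn^2)^{C_1n^2\xi},\qquad D=K^{4r+1}+3,\qquad\Lambda=D^n.
\]
The aim of this section is the following.

\begin{prop}
\label{shorten}
Let $L$ be a positive integer, and let $(\gamma_u)$ be a drawing of $G$ with $|\gamma_w|>\Lambda L$ for some vertex $w$.
Then $G$ has a drawing $(\gamma'_u)$ with $|\gamma'_w|<|\gamma_w|$, in which $\gamma'_u=\gamma_u$ whenever $|\gamma_u|\le L$.
\end{prop}

We keep these hypotheses for the rest of the section, and write $\beta=\gamma_w$.
A \emph{segment} is a compact subarc of a lift of $\beta$ with endpoints on walls. Its \emph{length} is the number of walls it meets. A closed geodesic \emph{follows} the segment if one of its lifts meets all of these walls.

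Our first step is to find a segment that each curve of the drawing follows either completely or hardly at all.

\begin{lemma}
\label{segment}
There are an integer $k\ge L$, a set $B$ of vertices containing $w$, and a segment $\tilde s$ of length $(D-2)k$ that projects to an embedded arc $s\subset F$, such that:
\begin{enumerate}
\item if $b\in B$, then $\gamma_b$ follows $\tilde s$;
\item if $u\notin B$, then $\gamma_u$ follows no subsegment of $\tilde s$ of length $k$;
\item if $u\notin B$ is adjacent to a vertex of $B$, then $\gamma_u$ is disjoint from $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(m)$ be the largest number of curves of the drawing that follow one segment of length $m$. Then
\[
n\ge M(L)\ge M(DL)\ge\cdots\ge M(D^nL)\ge1,
\]
so $M(k)=M(Dk)$ for some $k=D^jL$ with $0\le j<n$.
Put $m=Dk$, and choose a segment $\tilde s_0$ of length $m$ that is followed by $M(m)$ curves. Let $B$ be the set of the corresponding vertices, which includes $w$.
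These curves follow every subsegment of $\tilde s_0$ of length $k$. Since $M(k)=|B|$, no other curve of the drawing follows such a subsegment.

Let $t_1,\ldots,t_m$ be the walls met by $\tilde s_0$, in order, and let $\tilde s$ be the subsegment from $t_{k+1}$ to $t_{m-k}$. It projects injectively because $m\le\Lambda L<|\beta|$, and it satisfies (1) and (2).

For (3), suppose that $u\notin B$ and that a lift $\tilde\gamma_u$ meets $\tilde s$. If $\tilde\gamma_u$ met $t_1$, it would meet all of $t_1,\ldots,t_k$, which we have excluded. Likewise it misses $t_m$, so it lies in the region between $t_1$ and $t_m$.
Compactify $\widetilde F$ to a disk. This region meets the boundary circle in two arcs, and any path in the region from $t_1$ to $t_m$ separates them.
Since $\tilde\gamma_u$ crosses $\tilde s_0$ exactly once, it has one end in each of the two arcs.
For every $b\in B$, some lift of $\gamma_b$ runs from $t_1$ to $t_m$, and therefore meets $\tilde\gamma_u$. So $u$ is not adjacent to $b$.
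\end{proof}

We now thicken $s$ to a subsurface. The arcs of $\cA$ cut $s$ into disjoint \emph{chords} of $P$, each joining two different inner sides.
A \emph{gap} is a closed subarc of $\cA$ between consecutive points of $s\cap\cA$. A \emph{square} is a piece of $P$ cut out by the chords whose boundary consists of two chords and two gaps.

Each side of a gap faces at most one square, so the gaps and squares are strung together in chains. No chain closes up, since its chords would then form a closed loop in the arc $s$.
We call a maximal chain a \emph{corridor}, and its \emph{length} is the number of its gaps. A gap that faces no square is a corridor of length one.
Thus every gap lies in exactly one corridor, and a corridor of length greater than one is a rectangle with embedded interior and two opposite sides on $s$.

\begin{lemma}
\label{corridors}
There are at most $4r$ corridors.
\end{lemma}

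\begin{proof}
Each corridor has two \emph{ends}, where an end is a side of a gap that does not face a square.
Call two chords parallel if they join the same pair of inner sides. These pairs form a noncrossing graph on $2r$ cyclically ordered vertices, so there are at most $4r-3$ parallel classes. Along an inner side, the chords of each class are consecutive.

An end lies on an inner side, between consecutive points $y$ and $y'$ of $s\cap\cA$. It arises in one of three ways.
First, no chord may start at $y$ or at $y'$ on this side, because that point is an endpoint of $s$. This accounts for at most $4$ ends.
Second, the chords at $y$ and $y'$ may fail to be parallel. This accounts for at most $2(4r-3)$ ends.
Third, they may be parallel, with an endpoint of $s$ lying between their far endpoints. This accounts for at most $2$ ends.
So there are at most $8r$ ends.
\end{proof}

A second pigeonhole argument now gives a subsurface of small size, in which every strand of $\beta$ is long.

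\begin{lemma}
\label{subsurface}
There are an integer $\ell\ge1$ and a compact connected subsurface $N$ in the interior of $F$, with boundary in general position with respect to $\cA$ and $\beta$, such that:
\begin{enumerate}
\item $N$ has rank at most $4r$, and $\cA\cap N$ consists of at most $5r\ell$ arcs, which cut $N$ into disks;
\item $\beta\cap N$ is nonempty, and each of its components meets $\cA$ more than $K\ell$ times;
\item if $u\notin B$ is adjacent to a vertex of $B$, then $\gamma_u$ is disjoint from $N$;
\item if $b\in B$ and $|\gamma_b|\le L$, then every homeomorphism supported in $N$ fixes the isotopy class of $\gamma_b$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{corridors}, one of the intervals $(kK^j,kK^{j+1}]$ with $0\le j\le4r$ contains the length of no corridor. Put $\ell=kK^j$ for this $j$.
Every corridor is then either \emph{short}, of length at most $\ell$, or \emph{long}, of length greater than $K\ell$. The arc $s$ itself meets $\cA$ in $(D-2)k>K\ell$ points.

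Let $Z$ be the union of $s$ and the long corridors, and take a thin regular neighborhood of $Z$. Any boundary component of this neighborhood that misses $\cA$ bounds a complementary disk in the interior of $P$. Let $N$ be the result of filling in these disks.
We take the neighborhood so thin that it misses each $\gamma_u$ that misses $Z$, and that each component of its intersection with $\beta$ meets $Z$. Both properties pass to $N$, since no closed geodesic lies in a disk.

(1) The set $Z$ deformation retracts onto the union of $s$ and one gap from each long corridor. So $N$ has rank at most $4r$.
The arcs of $\cA\cap N$ correspond to the components of $\cA\cap Z$. Their number is at most $r$ plus the number of gaps in short corridors, and so at most $r+4r\ell\le5r\ell$.
They cut $N$ into connected subsurfaces of the disk $P$, none of which has a boundary circle in the interior of $P$. These pieces are disks.

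(2) A geodesic that enters a corridor and does not cross $s$ must run through the whole corridor, since it cannot leave a square by the gap through which it came.
As $\beta$ is simple, each component of $\beta\cap N$ therefore contains either $s$ or a passage through a long corridor.

(3) By Lemma \ref{segment}(3), the geodesic $\gamma_u$ misses $s$. If it entered a long corridor, it would run through it, and so follow a subsegment of $\tilde s$ of length greater than $K\ell\ge k$. This contradicts Lemma \ref{segment}(2). So $\gamma_u$ misses $Z$.

(4) Lift each long corridor so that one side lies on $\tilde s$. Its other side lies on $h\tilde s$ for some $h\in\pi_1F$, and these elements $h$ generate the image of $\pi_1N$ in $\pi_1F$.
Let $\tilde\gamma$ be a lift of $\gamma_b$ that meets all the walls met by $\tilde s$, and let $\zeta$ generate its stabilizer.
Both $\tilde\gamma$ and $h\tilde\gamma$ meet all the walls along the lifted corridor. So the axes of $\zeta$ and $h\zeta h^{-1}$ in the dual tree share more than $L$ edges.

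These two elements have the same translation length $|\gamma_b|\le L$. Hence, for a suitable sign, $\zeta$ and $h\zeta^{\pm1}h^{-1}$ agree on a vertex of the common path, and they are equal because the action is free.
Thus $h$ preserves $\tilde\gamma$, and $h\in\langle\zeta\rangle$.
It follows that every simple loop in $N$ is null-homotopic in $F$ or isotopic to $\gamma_b$. The twists about these loops generate $\Mod(N)$, and each of them fixes the class of $\gamma_b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shorten}]
Apply Lemma \ref{reset} to $N$, with $R=4r$, $q=n^2$, $t=\cA\cap N$, and $X=\beta\cap N$. As the crossing pairs, take all $(\gamma_u,\gamma_b)$ for which $u\notin B$ and $b\in B$ are nonadjacent in $G$. Let $\phi$ be the resulting homeomorphism.
For $b\in B$, let $\gamma'_b$ be the geodesic isotopic to $\phi(\gamma_b)$ in $F$. For $u\notin B$, let $\gamma'_u=\gamma_u$.

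We check that this is a drawing. A pair of vertices inside $B$, or outside $B$, is moved by a single homeomorphism. Now let $u\notin B$ and $b\in B$.
If they are adjacent, then $\phi$ fixes $\gamma_u$ by Lemma \ref{subsurface}(3), so this pair too is moved by a single homeomorphism.
If they are not adjacent, then $\gamma'_u$ crosses $\gamma'_b$ in $S$ by the choice of $\phi$.

The curves of length at most $L$ are unchanged, by Lemma \ref{subsurface}(4).
Finally, $\phi(\beta)$ agrees with $\beta$ outside $N$. Each component of $\beta\cap N$ meets $\cA$ more than $K\ell$ times, while its image is homotopic to a path or loop meeting $\cA$ at most
\[
(4rn^2)^{C_1n^2\xi}\cdot5r\ell=K\ell
\]
times. There is at least one such component, so $|\gamma'_w|<|\gamma_w|$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{small}}
\label{proofs}

We shorten the curves one at a time. Those not yet treated may grow in the process, but those already treated stay fixed.

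\begin{proof}[Proof of Theorem \ref{small}]
We show by induction on $j\le n$ that $G$ has a drawing in which $j$ of the curves have length at most $\Lambda^j$. The case $j=0$ is the existence of a drawing.
Given such a drawing for $j<n$, choose a vertex $w$ other than those $j$, and apply Proposition \ref{shorten} with $L=\Lambda^j$ for as long as $|\gamma_w|>\Lambda^{j+1}$. The process stops because $|\gamma_w|$ decreases, and it leaves the first $j$ curves unchanged.

We obtain a drawing in which all lengths are at most $\Lambda^n$. Since $r\le2\xi$, we have $K=(n\xi)^{O(n^2\xi)}$, and so
\[
\Lambda^n=D^{n^2}=(n\xi)^{O(n^4\xi^2)}.
\]
Distinct geodesic chords of $P$ meet at most once, so $i(\gamma_u,\gamma_{u'})\le|\gamma_u|\,|\gamma_{u'}|\le\Lambda^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $3$-colorability is NP-complete \cite{gjs}, Theorem \ref{reduction} gives NP-hardness for each fixed surface, for subgraphs as well as induced subgraphs.

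For membership in NP, we first add an isolated vertex to the nonempty input graph $G$. This does not affect $\cP_{g,p}$, since any finite set of curves is crossed by some curve.
Let $\bar S$ be $F$ if $p>0$, and $S$ if $p=0$. Coning off $P$, and also the removed disk if $p=0$, gives a triangulation of $\bar S$ with $O(\xi)$ triangles.
A geodesic of length $m$ in $F$ is isotopic in $\bar S$ to a normal curve of weight $O(\xi m)$.
So if $G$ has $\cP_{g,p}$, the drawing found above gives a realization whose normal coordinates have $O(n^4\xi^2\log(n\xi))$ binary digits each. These coordinates are the certificate.

To verify it, we check that each normal $1$-manifold is connected, using the algorithm of Agol, Hass, and Thurston \cite{aht}.
Using Lackenby's theorem, we then check that the intersection number of two of them is positive exactly when their vertices are nonadjacent. Because of the isolated vertex, this also shows that each one is essential and nonperipheral.
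Last, we check that no two are isotopic. All of these steps take time polynomial in $n$ and $\xi$.

For subgraphs that need not be induced, the certificate also lists the edges to be added to $G$.
\end{proof}

\end{document}
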